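\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Az}{\mathbb A}
\newcommand{\Ai}{\mathbb A_\infty}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Cuntz--Li duality and K-theory]{A short proof of Cuntz--Li duality
and of the K-theory formula for ring C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the duality theorem of Cuntz and Li, for all global fields and all
multiplicative subgroups, by writing down a space of Hilbert space operators
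and applying the Poisson summation formula once.

From it we derive the K-theory of the ring C*-algebra of every number field.
This step needs neither the K-theory of crystallographic groups, nor the
Baum--Connes machinery, nor spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field with ring of integers $\cO$. The translations and
multiplications of $\cO$ define isometries of $\ell^2(\cO)$, and these generate
the ring C*-algebra $\fA$ of \cite{Cun,CL1}. It is a full corner in the crossed
product $C_0(\Af)\rtimes K\rtimes K^\times$ over the finite adeles. Cuntz and Li
showed in \cite[Theorem 4.1]{CL2} that, up to Morita equivalence, the finite
adeles can be exchanged for the infinite ones, and that this remains possible
for every subgroup of $K^\times$. They used this duality to determine $K_*(\fA)$
for number fields whose only roots of unity are $\pm1$. For an even positive
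number of real places, the formula in \cite{CL2} contains a torsion summand
which should not be there; it was corrected in \cite{CL3}. Li and L\"uck
\cite{LL} then allowed arbitrary roots of unity.

Here we give short proofs of both results: the duality theorem as stated in
\cite{CL2}, and the corrected K-theory formula for all number fields. The
formulas of \cite[\S5]{CL2} for the subalgebras without roots of unity come out
of the same argument. No result of \cite{CL2,CL3,LL} is used.

The original proof of duality combines two Fourier transforms, an interchange
of crossed products and an equivalence of groupoids. It was adapted to other
settings in \cite{LaLi,Sun}. For the $a$-adic numbers, Kaliszewski, Omland and
Quigg \cite{KOQ} replaced the groupoids by Green's symmetric imprimitivity
theorem and a verification of equivariance. We need none of these steps. The
formal Fourier series map $\ell^2(K)\to L^2(\Ai)$ becomes bounded when it is cut
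off by a test function on each side, and the resulting operators span the
bimodule. As they are operators, the bimodule axioms are automatic, and only
their products have to be calculated. The closest precursor is the work of
Larsen and Li \cite{LaLi}, who extracted an explicit bimodule from their
$2$-adic duality theorem and showed that it links the representations on
$\ell^2(\Zz)$ and $L^2(\Rz)$. The use of Poisson summation for such products is
borrowed from Rieffel's Heisenberg modules \cite{Rie} and from Gabor analysis
\cite{Jan,Lue}; see \cite{EJL} for the adeles.

As for K-theory, the proofs in \cite{CL2,LL} start from the K-groups of
$C^*(\cO\rtimes\mu)$, where $\mu$ is the group of roots of unity. They determine
the connecting maps of an inductive system of these groups and prove a separate
injectivity theorem. The more recent proof by Bruce, Kubota and Takeishi
\cite{BKT} avoids duality, and compares Kasparov's spectral sequence with
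groupoid homology by means of Raven's Chern character. We keep the idea from
\cite{CL2,CL3,LL,BL} that the additive group should contribute nothing to the
K-theory of $C_0(\Ai)\rtimes K\rtimes K^\times$. But we prove this directly, with
integer coefficients, and without computing any K-group that involves both
additions and roots of unity. Localization at fixed points, in the manner of
Atiyah and Segal \cite[\S4]{Seg}, reduces the role of $\mu$ to one fact: points
with nontrivial stabilizer in $\cO\rtimes\mu$ lie in $|\mu|^{-1}\cO$.

The paper is organized as follows. Section 2 fixes notation and lists the
standard results we use. The duality theorem is proved in Section 3. In
Section 4 we remove the additive action, and in Section 5 we compute what is
left.

\section{Preliminaries}

\subsection{Algebraic number theory}

Let $K$ be a global field, and let $\cO$ be the integral closure in $K$ of $\Zz$
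or of $\mathbb F_p[T]$. We write $\Az=\Ai\times\Af$ for the adele ring and
$\cO_f$ for the closure of $\cO$ in $\Af$, a compact open subring with
$K\cap\cO_f=\cO$. The field $K$ is discrete in $\Az$, and it is dense in $\Ai$
and in $\Af$.

Fix a nontrivial character $\chi(x,y)=\chi_\infty(x)\chi_f(y)$ of $\Az$ which is
trivial on $K$. It makes $\Ai$ and $\Af$ self-dual. With the self-dual Haar
measure, put
$\widehat\phi(x')=\int\phi(x)\overline{\chi_\infty(xx')}\,dx$ on $\Ai$, and
likewise on $\Af$. These transforms are unitary and preserve the
Schwartz--Bruhat spaces $\cS$. On a totally disconnected group, $\cS$ consists
of the locally constant functions with compact support. We write $\cS_c$ for the
compactly supported functions in $\cS$. The Poisson summation formula says that
\begin{equation}\label{poisson}
  \sum_{a\in K}\phi(a)\psi(a)=\sum_{k\in K}\widehat\phi(k)\widehat\psi(k)
  \qquad(\phi\in\cS(\Ai),\ \psi\in\cS(\Af)),
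\end{equation}
where both series converge absolutely. For all of this, see
\cite[IV and VII]{Weil}.

For a subgroup $\Gamma\subseteq K^\times$, let $\Gamma\cdot\cO\subseteq K$ and
$\Gamma\cdot\cO_f\subseteq\Af$ be the subrings generated by $\Gamma$ together
with $\cO$ and $\cO_f$, respectively. (This is the meaning of the notation in
\cite{CL2}; compare \cite[\S2]{LL}.) Since $\cO$ is dense in the open set
$\cO_f$, we have $b\cO_f\subseteq b\cO+\cO_f$ for $b\in\Gamma$. Hence
$\Gamma\cdot\cO_f=\Gamma\cdot\cO+\cO_f$. This ring is therefore open, and
\begin{equation}\label{NY}
  \Gamma\cdot\cO=K\cap(\Gamma\cdot\cO_f)\quad\text{is dense in }\Gamma\cdot\cO_f .
\end{equation}

If $K$ is a number field of degree $n$ with $r$ real places, then
$\Ai=K\otimes_\Qz\Rz\cong\Rz^r\times\Cz^{(n-r)/2}$, and $\cO$ is a lattice in it.
The group $\mu$ is finite and cyclic, and $K^\times/\mu$ is free abelian of
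countably infinite rank \cite[I]{Neu}.

\subsection{Crossed products and ring C*-algebras}

All groups by which we take crossed products are discrete and amenable. An
element $(a,b)$ of $K\rtimes K^\times$ acts on functions by
$f\mapsto f(b^{-1}(\,\cdot-a))$. Square brackets denote closed linear spans, and
$\sim_M$ denotes Morita equivalence. We use two general facts.
\begin{itemize}
\item[(A)] The crossed product of a minimal, topologically free action on a
locally compact space is simple \cite{AS}. In particular, all its nonzero
representations are faithful.
\item[(B)] If a nondegenerate C*-algebra $A$ of operators is normalized by a
unitary representation $W$ of $\Gamma$, and $\lambda$ is the regular
representation, then $A\rtimes\Gamma\cong[AW_b\otimes\lambda_b:b\in\Gamma]$.
This is Fell's absorption principle \cite[\S4.1]{BO}.
\end{itemize}
From K-theory we use the Pimsner--Voiculescu (PV) sequence and the K\"unneth
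theorem \cite[10.2.1, 23.1.3]{Bla}, the sequence \eqref{torus} below, and
equivariant Bott periodicity \cite{Ati}.

Put $U^a\delta_c=\delta_{a+c}$ and $S_b\delta_c=\delta_{bc}$. For a subgroup
$\Gamma$ of finite index in $K^\times$, let
\[
  \fA_\Gamma=C^*(U^a,S_b: a\in\cO,\ b\in\Gamma\cap\cO)
  \subseteq\mathcal L(\ell^2(\cO)).
\]
Thus $\fA=\fA_{K^\times}$. (It agrees with the universal ring C*-algebra, which
is simple and purely infinite by \cite[Theorem 1]{CL1}.) Every nonzero element
of $\cO$ has a power in $\Gamma$, so $\Gamma\cdot\cO=K$ and
$\Gamma\cdot\cO_f=\Af$. The next lemma is known from \cite{CL1,CL2}; we include
the argument.

\begin{lemma}\label{corner}
$\fA_\Gamma\sim_M C_0(\Af)\rtimes K\rtimes\Gamma$.
\end{lemma}

\begin{proof}
The action is minimal, and a nontrivial group element has at most one fixed
point. By (A), the crossed product is simple and acts faithfully on $\ell^2(K)$.
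So the characteristic function $q$ of $\cO_f$ is a full projection, and its
corner contains $\fA_\Gamma$. Conversely, the corner is generated by $C(\cO_f)$
and the operators $qU^aS_bq$ with $a\in K$, $b\in\Gamma$. Choosing
$m\in\Gamma\cap\cO$ with $ma,mb\in\cO$, we get $qU^aS_bq=S_m^*U^{ma}S_{mb}$ on
$\ell^2(\cO)$. Moreover, $C(\cO_f)$ is the closed span of the projections
$U^aS_mS_m^*U^{-a}$ with $a\in\cO$, $m\in\Gamma\cap\cO$.
\end{proof}

\section{The duality theorem}

\begin{theorem}\label{duality}
For every global field $K$ and every subgroup $\Gamma$ of $K^\times$,
\[
  C_0(\Ai)\rtimes K\rtimes\Gamma\ \sim_M\
  C_0(\Gamma\cdot\cO_f)\rtimes(\Gamma\cdot\cO)\rtimes\Gamma .
\]
\end{theorem}

Together with Lemma \ref{corner}, this gives

\begin{corollary}\label{cor}
If $\Gamma$ has finite index in $K^\times$, then
\[
  \fA_\Gamma\sim_M C_0(\Af)\rtimes K\rtimes\Gamma
  \sim_M C_0(\Ai)\rtimes K\rtimes\Gamma .
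\]
\end{corollary}

\subsection{The operators}

Write $N=\Gamma\cdot\cO$ and $Y=\Gamma\cdot\cO_f$. On $\ell^2(N)$ we have the
unitaries $U^a$ ($a\in N$) and $S_b$ ($b\in\Gamma$). On $L^2(\Ai)$ we have the
unitaries
\[
  (V^k\xi)(x)=\xi(x-k),\qquad (D_b\xi)(x)=|b|^{-1/2}\xi(b^{-1}x)
  \qquad(k\in K,\ b\in\Gamma),
\]
where $|b|$ is the factor by which $b$ scales the Haar measure of $\Ai$.
Functions act by multiplication. Translation by a dense subgroup is free and
minimal, so (A) shows that
\begin{align*}
  A&:=[\,gU^a: g\in C_0(Y),\ a\in N\,]\cong C_0(Y)\rtimes N,\\
  B&:=[\,fV^k: f\in C_0(\Ai),\ k\in K\,]\cong C_0(\Ai)\rtimes K,
\end{align*}
and that both algebras are simple. The multiplicative actions of $\Gamma$ are
implemented by $S$ and $D$.

For $f\in\cS_c(\Ai)$ and $g\in\cS(Y)\subseteq\cS(\Af)$, define a linear map from
the finitely supported vectors in $\ell^2(N)$ to $L^2(\Ai)$ by
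\[
  R(f,g)\,\delta_a=g(a)\,e_af,\qquad\text{where } e_a(x)=\chi_\infty(ax).
\]

\begin{lemma}\label{products}
The maps $R(f,g)$ are bounded, and
\begin{align}
  R(f,g)^*R(f',g')&=\sum_{k\in N}(\bar ff')^{\wedge}(k)\ \bar g\,U^kg'\ \in A,
  \label{right}\\
  R(f,g)R(f',g')^*&=\sum_{k\in K}(g\bar g')^{\wedge}(k)\ f\,V^k\bar f'\ \in B.
  \label{left}
\end{align}
\end{lemma}

\begin{proof}
The terms in \eqref{right} vanish unless $k$ lies in the compact open set
$\supp g-\supp g'$. So the series converges in norm, by the absolute convergence
in \eqref{poisson}. By definition,
\[
  \langle R(f',g')\delta_a,R(f,g)\delta_c\rangle
  =\overline{g(c)}\,g'(a)\,(\bar ff')^{\wedge}(c-a),
\]
and this is the $(c,a)$ matrix entry of the series. Taking $(f',g')=(f,g)$ gives
boundedness, and \eqref{right} follows.

The sum in \eqref{left} is finite, because a nonzero term forces $k$ into the
compact subset $(\supp f-\supp f')\times\supp(g\bar g')^{\wedge}$ of $\Az$. Let
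$\xi,\eta\in\cS(\Ai)$. We have
$(R(f,g)^*\eta)(a)=\overline{g(a)}\,(\bar f\eta)^{\wedge}(a)$. Put
$\phi=(\bar f'\xi)^{\wedge}\,\overline{(\bar f\eta)^{\wedge}}\in\cS(\Ai)$.
Plancherel's theorem gives
$\widehat\phi(k)=\langle V^k\bar f'\xi,\bar f\eta\rangle$. By \eqref{NY},
$g\bar g'$ vanishes on $K\setminus N$, so \eqref{poisson} yields
\[
  \langle R(f',g')^*\xi,R(f,g)^*\eta\rangle
  =\sum_{a\in K}\phi(a)(g\bar g')(a)
  =\sum_{k\in K}(g\bar g')^{\wedge}(k)\,\langle fV^k\bar f'\xi,\eta\rangle .
  \qedhere
\]
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Let $E$ be the closed span of all $R(f,g)$. Take $f_1\in\cS_c(\Ai)$,
$g_1\in\cS(Y)$, $k\in K$, $c\in N$ and $b\in\Gamma$. Evaluating at $\delta_a$
and using $\chi_\infty(-ka)=\chi_f(ka)$, we find
\begin{gather*}
  f_1R(f,g)=R(f_1f,g),\qquad V^kR(f,g)=R(V^kf,\chi_f(k\,\cdot)g),\\
  R(f,g)g_1=R(f,gg_1),\qquad R(f,g)U^c=R(e_cf,g(c+\cdot)),\\
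  D_bR(f,g)S_b=R(D_bf,g(b\,\cdot)).
\end{gather*}
Thus $BE\subseteq E$, $EA\subseteq E$ and $D_bE=ES_b^{-1}$. By Lemma
\ref{products}, $[E^*E]$ and $[EE^*]$ are then nonzero ideals in $A$ and $B$.
These algebras are simple, so $[E^*E]=A$ and $[EE^*]=B$. Now put
\[
  \tilde E=[\,D_bE\otimes\lambda_b:b\in\Gamma\,]
          =[\,ES_b^{-1}\otimes\lambda_b:b\in\Gamma\,].
\]
The first description gives $[\tilde E\tilde E^*]=[BD_b\otimes\lambda_b:b\in\Gamma]$,
and the second gives
$[\tilde E^*\tilde E]=[AS_b\otimes\lambda_b^{-1}:b\in\Gamma]$. They also show
that $\tilde E$ is stable under left and right multiplication by these two
algebras, respectively. So $\tilde E$ is an imprimitivity bimodule between them.
As $\Gamma$ is abelian, $b\mapsto\lambda_b^{-1}$ is equivalent to $\lambda$, and
(B) identifies the two algebras with $B\rtimes\Gamma$ and $A\rtimes\Gamma$.
\end{proof}

\begin{remark}
For $\Gamma=K^\times$ the two crossed products are separable, nonunital, simple
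and purely infinite. They are therefore stable by Zhang's dichotomy, and hence
isomorphic. This argument is taken from \cite{LaLi}.
\end{remark}

\section{Removing the additive action}

From now on, $K$ is a number field of degree $n$ with $r$ real places. For an
additive subgroup $L\subseteq K$, put $B_L=C_0(\Ai)\rtimes L$, and let
$\iota_L\colon B_0=C_0(\Ai)\to B_L$ be the inclusion. The map $\iota=\iota_K$ is
equivariant for the multiplicative action $\beta$ of $K^\times$.

\begin{theorem}\label{additive}
If a subgroup $\Gamma\subseteq K^\times$ contains an integer $d>1$, then
\[
  \iota\rtimes\Gamma\colon C_0(\Ai)\rtimes\Gamma\longrightarrow
  C_0(\Ai)\rtimes K\rtimes\Gamma
\]
induces an isomorphism in K-theory.
\end{theorem}

\subsection{The computation without roots of unity}

\begin{lemma}\label{weights}
The map $\iota_*\colon K_*(B_0)\to K_*(B_K)$ is injective. For every integer
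$d>1$, the map $1-(\beta_d)_*$ is bijective on its cokernel.
\end{lemma}

\begin{proof}
First let $K=\Qz$ and $L=\frac1m\Zz$. By PV, $\iota_L$ is an isomorphism on
$K_1$. Moreover $B_L\cong C(\Rz/L)\otimes\mathcal K$, and the trace defined by
Lebesgue measure maps $K_0(B_L)$ isomorphically onto $\frac1m\Zz$. In the limit,
$K_1(B_\Qz)=\iota_*K_1(B_0)\cong\Zz$, and the trace identifies $K_0(B_\Qz)$ with
$\Qz$. The automorphism $\beta_d$ is homotopic to the identity on $B_0$ and
scales the trace by $d$. So it acts by $1$ on $\Zz$ and by $d$ on $\Qz$.

In general, a $\Qz$-basis of $K$ identifies $B_0$, $B_K$, $\iota$ and $\beta_d$
with the $n$-th tensor powers of the same objects for $\Qz$. The K\"unneth
theorem gives $K_*(B_K)\cong(\Zz\oplus\Qz)^{\otimes n}$, and $\iota_*$ is the
inclusion of the summand $\Zz^{\otimes n}$. Each of the other summands is a copy
of $\Qz$ on which $\beta_d$ acts by $d^j$ for some $j\ge1$.
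\end{proof}

\subsection{Roots of unity}

Let $F\subseteq\mu$ be a subgroup of order $w$, and let $\tau\colon F\to\Cz^\times$
be a faithful character. For a C*-algebra $C$ with an action of $F$, let $t$ be
the automorphism of $K_*(C\rtimes F)$ induced by the dual action of $\tau$.
Define $h_*(C)$ by inverting $1-t$:
\[
  h_*(C)=K_*(C\rtimes F)\otimes_{\Zz[t]}\Zz[t,(1-t)^{-1}].
\]
Localization is exact and commutes with inductive limits. Hence $h_*$ is
homotopy invariant and continuous, it has six-term sequences for equivariant
extensions, and it has PV sequences for automorphisms commuting with $F$.

\begin{lemma}\label{detect}
If $K_*(C)=0$ and $h_*(C)=0$, then $K_*(C\rtimes F)=0$.
\end{lemma}

\begin{proof}
Let $\Zz$ act on $C$ through the generator $\tau^{-1}(e^{2\pi i/w})$ of $F$. Then
$C\rtimes\Zz$ is the mapping torus of the dual automorphism of $C\rtimes F$,
which gives the exact sequence \cite[10.7.1]{Bla}
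\begin{equation}\label{torus}
  K_j(C\rtimes\Zz)\to K_j(C\rtimes F)\xrightarrow{1-t}K_j(C\rtimes F)
  \to K_{j+1}(C\rtimes\Zz).
\end{equation}
The outer terms vanish by PV. So $1-t$ is already invertible, and
$K_*(C\rtimes F)=h_*(C)=0$.
\end{proof}

\begin{lemma}\label{local}
The map $h_*(\iota)\colon h_*(B_0)\to h_*(B_K)$ is bijective.
\end{lemma}

\begin{proof}
Let $L=\frac1m\cO$ and $L'=\frac1wL$. The algebra $B_K$ is the inductive limit
of the $B_L$. It therefore suffices to prove that $h_*(\iota_L)$ is injective,
and that the image of $h_*(B_L)$ in $h_*(B_{L'})$ is contained in the image of
$h_*(\iota_{L'})$.

Choose an $F$-invariant Euclidean norm on $\Ai$ and an open ball $\Omega$ around
$0$ whose $L'$-translates are disjoint. Put $W=\Omega+L'$. The inclusions form a
commutative diagram of $F$-algebras
\[
\begin{CD}
  C_0(\Omega) @>i>> C_0(W)\rtimes L @>i'>> C_0(W)\rtimes L'\\
  @Vj_0VV @VjVV @VVj'V\\
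  B_0 @>\iota_L>> B_L @>>> B_{L'} .
\end{CD}
\]
The map $j_0$ is an equivariant homotopy equivalence, and $i'i$ is the inclusion
of the full corner defined by the $F$-invariant projection $1_\Omega$. Both
induce isomorphisms on $h_*$.

So does $j$. To see this, let $Z=\Ai\setminus W$ and $G=L\rtimes F$; we have to
show that $h_*(C_0(Z)\rtimes L)=0$. Suppose that $\zeta x+l=x$ with $l\in L$ and
$1\ne\zeta\in F$. Since $1-\zeta$ divides $w=\prod_{1\neq\zeta'\in F}(1-\zeta')$
in $\cO$, we get $x=l/(1-\zeta)\in L'\subseteq W$. Thus $G$ acts freely on $Z$.
The action is also proper and cocompact, so $Z$ is covered by finitely many
invariant open sets of the form $G\times T$. Consequently $C_0(Z)$ has a finite
series of invariant ideals whose subquotients have the form $C_0(G\times T)$. On
$C_0(G\times T)\rtimes G$, the dual action of $\tau$ is implemented by the
unitary multiplier $((l,\zeta),y)\mapsto\tau(\zeta)$. Hence $t=1$ and $h_*$
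vanishes for each subquotient of $C_0(Z)\rtimes L$ in the resulting series, and
so $h_*(C_0(Z)\rtimes L)=0$.

Now apply $h_*$ to the diagram. As $i'i$ is bijective, $i$ is injective, and so
is $\iota_L=jij_0^{-1}$. As $j$ is surjective, the image of $h_*(B_L)$ in
$h_*(B_{L'})$ lies in the image of $j'$. The latter is the image of
$j'i'i=\iota_{L'}j_0$.
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Let $C$ be the mapping cone of $\iota$. Then $C\rtimes\Gamma$ is the mapping cone
of $\iota\rtimes\Gamma$, and we must show that its K-theory vanishes.

Write $\Gamma=F\times\Gamma_0$, where $F=\Gamma\cap\mu$ has order $w$ and
$\Gamma_0$ is free abelian. Then $d^w\in\Gamma_0$, so there is a basis
$\theta,\theta_1,\theta_2,\dots$ of $\Gamma_0$ with $d^w=\theta^m$ for some
$m\geq1$. By Lemma \ref{weights}, $K_*(C)$ is the cokernel of $\iota_*$ with a
degree shift, and $1-(\beta_\theta)_*^m$ is bijective on it. Hence so is its
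factor $1-(\beta_\theta)_*$, and PV gives $K_*(C\rtimes\langle\theta\rangle)=0$.
By Lemma \ref{local} we have $h_*(C)=0$, and PV gives
$h_*(C\rtimes\langle\theta\rangle)=0$. Lemma \ref{detect} now shows that
$K_*(C\rtimes\langle\theta\rangle\rtimes F)=0$. By PV and continuity, the
K-theory stays zero when we adjoin $\theta_1,\theta_2,\dots$.
\end{proof}

\section{The K-groups}

Write $K^\times=\mu\times\Gamma$ with $\Gamma$ free abelian, and let
$\fB=\fA_\Gamma$ be the corresponding subalgebra without roots of unity. The
exterior algebra $\Lambda^*(\Gamma)$ is graded by parity.

\begin{theorem}\label{K}
For every number field $K$, there are isomorphisms of $\Zz/2\Zz$-graded groups
\begin{align*}
  K_*(\fA)&\cong
  \begin{cases}
    K_0(C^*(\mu))\otimes\Lambda^*(\Gamma)&\text{if }r=0,\\
    \Lambda^*(\Gamma)&\text{if }r\ge1,
  \end{cases}\\
  K_*(\fB)&\cong
  \begin{cases}
    \Lambda^*(\Gamma)&\text{if all elements of $\Gamma$ have positive norm},\\
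    (\Zz/2\Zz)\otimes\Lambda^*(\Gamma)&\text{otherwise}.
  \end{cases}
\end{align*}
\end{theorem}

For a subgroup $\Delta\subseteq K^\times$, put
$M(\Delta)=K_*(C_0(\Ai)\rtimes\Delta)$. Since $2^{|\mu|}\in\Gamma$, Corollary
\ref{cor} and Theorem \ref{additive} give
\begin{equation}\label{reduction}
  K_*(\fA)\cong M(\mu\times\Gamma),\qquad K_*(\fB)\cong M(\Gamma).
\end{equation}
The group $\Ai^\times$ acts on each $M(\Delta)$ by multiplication on $\Ai$. By
homotopy invariance, this action factors through
$\pi_0(\Ai^\times)=\{\pm1\}^r$. In particular, \emph{the square of every element
acts as the identity}. Call $x\in\Ai^\times$ positive or negative according to
the sign of the determinant of multiplication by $x$. For $x\in K^\times$, this
is the sign of the norm.

\subsection{The finite part}

\begin{lemma}\label{finite}
Positive elements act trivially on $M(1)$ and on $M(\mu)$. Moreover:
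\begin{enumerate}
\item $M(1)=\Zz$ in degree $n$, and negative elements act by $-1$.
\item If $r=0$, then $M(\mu)\cong K_0(C^*(\mu))$ in degree $0$.
\item If $r$ is odd, then $M(\mu)=\Zz$ in degree $0$.
\item If $r\ge2$ is even, then $M(\mu)=\Zz^2$ in degree $0$, with a basis whose
two members are interchanged by every negative element.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=0$, then $\Ai^\times$ is connected. If $r\geq1$, then $\mu=\{\pm1\}$ is
central in $GL_n(\Rz)$, and positive elements lie in the identity component of
this group. This proves the first assertion.

Part (1) is Bott periodicity. We identify $M(\mu)$ with the equivariant K-theory
$K^*_\mu(\Ai)$. For a complex representation $V$ of $\mu$, equivariant Bott
periodicity says that multiplication by a Bott class $z\in K^0_\mu(V)$ is an
isomorphism $K_\mu^*(Z)\to K_\mu^*(Z\times V)$ for every locally compact
$\mu$-space $Z$. This gives (2), and it reduces (3) to
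$K_*(C_0(\Rz)\rtimes\{\pm1\})$. Evaluation at $0$ exhibits this last algebra as
an extension of $\Cz^2$ by $C_0(0,\infty)\otimes M_2(\Cz)$. The boundary map
$\Zz^2\to\Zz$ is the sum of the coordinates, which proves (3).

In case (4), $\Ai\cong\Cz^{n/2}$ as a real representation of $\mu$. So $M(\mu)$
is free on $z$ over the representation ring $\Zz[\sigma]/(\sigma^2-1)$, and the
restriction of $z$ to the origin is $(1-\sigma)^{n/2}\neq0$. A negative element
acts linearly over this ring, say by $z\mapsto(p+q\sigma)z$. Forgetting the
action of $\mu$ gives $p+q=-1$, by (1). Restricting to the origin gives $p-q=1$.
Hence it interchanges $z$ and $-\sigma z$.
\end{proof}

\subsection{The multiplicative action}

The observation on involutions in the next proof comes from
\cite[\S6.4]{CL2}.

\begin{lemma}\label{positive}
Let $F$ be $1$ or $\mu$, and let $\Gamma^+\subseteq K^\times$ be a torsion-free
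subgroup consisting of positive elements. Then
\[
  M(F\times\Gamma^+)\cong M(F)\otimes\Lambda^*(\Gamma^+)
\]
as graded $\Ai^\times$-modules, with $\Ai^\times$ acting on the first factor.
\end{lemma}

\begin{proof}
We adjoin the members of a basis of $\Gamma^+$ one at a time. Suppose that the
module $M$ reached so far is a direct sum of shifted copies of $M(F)$. The next
basis element acts trivially on $M$. So PV gives an exact sequence of
$\Ai^\times$-modules
\[
  0\to M\to M'\to M[1]\to0,
\]
where $M'$ is the next module and $[1]$ is the degree shift. The groups involved
are free abelian.

If $x\in\Ai^\times$ acts on $M$ by a sign $\varepsilon$, then
$(x-\varepsilon)^2=0$ on $M'$. Together with $x^2=1$ this gives
$2(x-\varepsilon)=0$, so $x$ acts by $\varepsilon$ on $M'$ as well. In cases
(1)--(3) of Lemma \ref{finite}, every $x$ acts by a sign, so every splitting as
graded groups is a splitting as modules. In case (4), positive elements act
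trivially on $M'$. The sequence is then one of $\Zz[\Zz/2\Zz]$-modules, and it
splits because $M[1]$ is free. Thus $M'\cong M\oplus M[1]$ in all cases, with
$M$ included as the first summand. The claim follows by induction and
continuity.
\end{proof}

\subsection{The general result}

\begin{proof}[Proof of Theorem \ref{K}]
We compute the groups in \eqref{reduction}. The exterior algebra of a free
abelian group of countably infinite rank is free of countably infinite rank in
both degrees, so its isomorphism class is not affected by a degree shift.

If $\Gamma$ consists of positive elements, Lemmas \ref{finite} and
\ref{positive} give $M(\Gamma)\cong\Lambda^*(\Gamma)$ and
$M(\mu\times\Gamma)\cong M(\mu)\otimes\Lambda^*(\Gamma)$. This settles the first
case for $\fB$, and the case $r=0$ for $\fA$. It also settles the case of odd
$r$ for $\fA$. Indeed, $-1$ is then negative, so the positive elements of
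$K^\times$ form a complement of $\mu$, and all complements are isomorphic.

In the remaining cases $\Gamma$ contains a negative element. For $\fB$ this is
the assumption. For even $r\geq2$ it holds because $K$ is dense in $\Ai$ and
$-1$ is positive. Choose a negative member $\gamma$ of a basis of $\Gamma$, and
multiply the other negative members by $\gamma$. This gives
$\Gamma=\Gamma^+\times\langle\gamma\rangle$ with $\Gamma^+$ as in Lemma
\ref{positive}. We apply PV once more, to $\gamma$.

On $M(\Gamma^+)\cong M(1)\otimes\Lambda^*(\Gamma^+)$, the map $1-\gamma$ is
multiplication by $2$. Hence
$M(\Gamma)\cong(\Zz/2\Zz)\otimes M(\Gamma^+)\cong(\Zz/2\Zz)\otimes\Lambda^*(\Gamma)$.

For even $r\ge2$, the element $\gamma$ interchanges the two coordinates of
$M(\mu\times\Gamma^+)\cong\Zz^2\otimes\Lambda^*(\Gamma^+)$. So the kernel and the
cokernel of $1-\gamma$ are both isomorphic to the free abelian group
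$\Lambda^*(\Gamma^+)$. Therefore
\[
  M(\mu\times\Gamma)\cong\Lambda^*(\Gamma^+)\oplus\Lambda^*(\Gamma^+)[1]
  \cong\Lambda^*(\Gamma).\qedhere
\]
\end{proof}

\begin{remark}
The norm of $b\in K^\times$ is positive exactly when $b$ is negative at an even
number of real places. So the formula for $\fB$ contains the four cases of
\cite[\S5]{CL2}. The formula for $\fA$ is that of \cite{CL3,LL}. The torsion
summand in \cite[\S6]{CL2} arose from taking the involution in Lemma
\ref{finite}(4) to be $\operatorname{diag}(1,-1)$. This matrix is conjugate to
the interchange of coordinates over $\Qz$, but not over $\Zz$.
\end{remark}

\end{document}
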